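\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,parskip,enumerate,lmodern}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\lc}{\lambda_{\mathsf c}}
\newcommand{\lt}{\mathsf{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{The smallest critical value of the contact process\\ on one-dimensional networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

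\begin{abstract}
\noindent Jahnel, L\"uchtrath and M\"onch proved that the contact process has a positive critical value on every stationary ergodic graph on $\Z$ with finite mean degree in which finitely many edges pass over the origin. We determine how small this critical value can be. Let $\Delta$ be the mean degree and $\mu$ the time constant of the graph distance. Under the same assumptions, the critical value is at least a universal constant times $(\mu/\Delta)\log(\Delta/\mu)$. More precisely, its infimum over all networks with $\Delta/\mu\le m$ is asymptotic to $\log m/(\kappa m)$. Here $\kappa\in[0.32,0.43]$ is the optimal constant in the bound $\exp(\kappa\lambda|E|)$ for the mean extinction time on large finite graphs at small infection rate $\lambda$. We also solve the corresponding problem for the density of cut points, and for degrees that have only a moment of order $\alpha<1$ or a logarithmic moment. In the last two cases the constants are explicit. A key tool is an inequality that compares the contact process on a graph with the process on its blow-ups.

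\smallskip
\noindent{\footnotesize\textbf{AMS-MSC 2020}: 60K35 (primary); 05C82, 05C35 (secondary)}
\end{abstract}

\section{Background and motivation}
This paper is about lower bounds for the epidemic threshold of random graphs with unbounded degrees. We first recall the model and the known results.

\subsection{Survival and extinction of contact processes}
In the contact process \cite{Harris,Liggett99} on a locally finite graph $G=(V(G),E(G))$, each infected vertex recovers at rate $1$ and transmits the infection along each incident edge at rate $\lambda>0$. We write $\xi^A_t$ for the infected set at time $t$ when the initial set is $A$, and $\P_\lambda$ for the law of the process. If $G$ is infinite and connected, its \emph{critical value} is
\[
\lc(G)=\inf\big\{\lambda>0\colon \P_\lambda(\xi^{\{o\}}_t\ne\emptyset\text{ for all }t)>0\big\}.
\]
It does not depend on the vertex $o$, and it is finite by comparison with the half-line. On a finite graph $H$ the infection always disappears, and one studies the \emph{extinction time} $\tau_H=\inf\{t\colon\xi_t^{V(H)}=\emptyset\}$.

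If all degrees are at most $D$, then $\lc\ge1/D$, and regular trees show that this is asymptotically the best bound in terms of $D$. We look for a statement of the same precision when only averages of the degrees are controlled.

\subsection{Contact processes on random graphs}
With unbounded degrees, even the positivity of $\lc$ is delicate. M\'enard and Singh \cite{MS} proved it for random geometric graphs and Delaunay triangulations. Bhamidi, Nam, Nguyen and Sly \cite{BNNS} proved it for Galton--Watson trees whose offspring law has an exponential tail. Can \cite{Can} treated long-range percolation on $\Z$ with decay exponent above $102$.

Jahnel, L\"uchtrath and M\"onch \cite[Theorem~2.2]{JLM} then found a general result in one dimension, which needs no independence:

\emph{If a stationary ergodic random graph on $\Z$ has finite mean degree, and almost surely only finitely many of its edges pass over the origin, then $\lc>0$.}

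This covers long-range percolation with any exponent above $2$, for which Gomes, Hil\'ario, de Lima and Mountford \cite{GHLM} gave another proof. It also covers scale-free Gilbert graphs and weight-dependent random connection models with few long edges.

The theorem gives no value for the threshold. Its proof bounds the extinction time of a block $H$ between consecutive cut points by about $\exp(|V(H)|+2\lambda|E(H)|)$, an estimate that also appears in \cite{SV}. Since each vertex is charged one unit, this route can only give a bound that is exponentially small in the mean distance between cut points. We are not aware of a better quantitative result for this class. The recent inequality $\lc\le20p_{\mathsf c}$ of \cite{JLM2} goes in the other direction, and concerns graphs with percolation threshold $p_{\mathsf c}<1/2$.

\subsection{Our contribution}
We replace the conclusion $\lc>0$ by the asymptotically best possible lower bound, with no additional hypothesis. The bound depends on one number $m$, which is twice the number of edges per unit of graph distance. We also obtain optimal bounds when the mean degree is infinite.

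The answer comes from the following balance. A well-chosen cluster with $M$ edges holds the infection for a time $\exp(\kappa\lambda M)$, and no cluster does essentially better. Carrying the infection over one unit of distance costs a factor of about $\lambda\sqrt m$, even when the connecting edges are arranged in the most favourable way. Equating $\kappa\lambda m/2$ with $\log(1/(\lambda\sqrt m))$ gives $\lambda\sim\log m/(\kappa m)$.

Two steps make this rigorous. The first is to show that the constant $\kappa$ exists, and that it also governs the probability of extinction within a time linear in the size of the cluster. We derive both facts from a comparison between a graph and its blow-ups, Lemma~\ref{lem:blow}. That lemma rests on a correlation inequality from \cite{BFKL,BHK} and is close in spirit to Ruozzi's inequality for graph covers \cite{Ruozzi}. We combine it with a gluing of overlapping time windows, used before by Schapira and Valesin \cite{SV}.

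The second step is to dominate the front of the infection by a random walk. This idea is taken from \cite{JLM}; see \cite{Liggett91} for a related extinction criterion on the nearest-neighbour line. Our walk does not use small cut-sets, which may be far too rare. It moves between long stretches on which the adjacency matrix has small norm.

\paragraph{Paper overview.} Section~\ref{sec:results} states the main theorem, its variants for cut points and for heavy-tailed degrees, and what remains open. Section~\ref{sec:proofs} contains the proofs.

\section{Main results and discussion}\label{sec:results}
Let $\G=(\Z,E)$ be a random graph with law $\bfP$ that contains all nearest-neighbour edges. As in \cite{JLM}, missing nearest-neighbour edges can be added first, since this can only lower $\lc$. An edge $\{x,y\}$ lies \emph{above} $z\in\Z$ if $x<z\le y$, and $\mathsf e(z)$ is the number of such edges. We call $\G$ a \emph{network} if the following hold.
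\begin{description}
\item[(A.1)] The law $\bfP$ is invariant and ergodic under the shifts of $\Z$.
\item[(A.2)] Almost surely, $\mathsf e(0)<\infty$.
\end{description}
A network is locally finite, and $\lc(\G)$ is almost surely constant. We write $\Delta_\G=\bfE[\deg(0)]$. By the subadditive ergodic theorem, the graph distance has a deterministic \emph{time constant}
\[
\mu_\G=\lim_{|n|\to\infty}\frac{\dist(0,n)}{|n|}\le1 .
\]
It is always positive. Indeed, for some $b$, the points above which all edges have length at most $b$ have a density $\pi>0$. A path from $0$ to $n$ passes above every such point in $[1,n]$, and one edge passes above at most $b$ of them. Hence $\mu_\G\ge\pi/b$.

The hypotheses of the theorem of \cite{JLM} therefore say exactly that $\G$ is a network with $\Delta_\G/\mu_\G<\infty$. We define
\[
\Lambda(m)=\inf\big\{\lc(\G)\colon\G\text{ is a network with }\Delta_\G/\mu_\G\le m\big\},\qquad m\ge2.
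\]

\begin{theorem}[Optimal lower bound for the critical value]\label{thm:main}
The limit
\begin{equation}\label{eq:kappa}
\kappa=\lim_{\lambda\downarrow0}\ \sup\Big\{\frac{\log\E_\lambda[\tau_H]}{\lambda|E(H)|}\colon H\text{ finite and connected},\ |E(H)|\ge\lambda^{-3/2}\Big\}
\end{equation}
exists and lies in $[0.32,0.43]$, and
\[
\Lambda(m)\sim\frac{\log m}{\kappa\,m}\qquad\text{as }m\to\infty .
\]
In particular, there is a universal constant $c>0$ such that every network with finite mean degree satisfies
\begin{equation}\label{eq:universal}
\lc(\G)\ge c\,\frac{\mu_\G}{\Delta_\G}\log\frac{\Delta_\G}{\mu_\G}.
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item For large $m$, every network with $\Delta_\G/\mu_\G\le m$ thus has $\lc\ge2.3\log(m)/m$, and some such network has $\lc\le3.2\log(m)/m$.
\item The networks that attain the bound asymptotically are periodic and have bounded range. In the worst case, disorder and heavy tails therefore give the infection no advantage.
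\item The condition $|E(H)|\ge\lambda^{-3/2}$ in \eqref{eq:kappa} only serves to make polynomial prefactors in $\E_\lambda[\tau_H]$ negligible.
\end{enumerate}
\end{remark}

\subsection{Networks with cut points}
The argument of \cite{JLM} is built on \emph{cut points}, the points $z$ with $\mathsf e(z)=1$. Their density $p_\G=\bfP(\mathsf e(0)=1)$ is at most $\mu_\G$ and may vanish, but it is often easier to compute. For long-range percolation with connection function $\varphi$ and $\varphi(1)=1$, for instance, $p_\G=\prod_{k\ge2}(1-\varphi(k))^k$. Let $\Lambda^{\mathrm{cut}}(m)$ be the infimum of $\lc(\G)$ over networks with $\Delta_\G/p_\G\le m$. The optimal constant then doubles.

\begin{theorem}[Optimal bound in terms of cut points]\label{thm:cut}
As $m\to\infty$, we have $\Lambda^{\mathrm{cut}}(m)\sim2\log m/(\kappa m)$.
\end{theorem}

\subsection{Degrees with infinite mean}
Put $f_\alpha(d)=d^\alpha$ for $\alpha\in(0,1]$ and $f_0(d)=\log d$. Define $\Lambda_\alpha$ and $\Lambda_\alpha^{\mathrm{cut}}$ like $\Lambda$ and $\Lambda^{\mathrm{cut}}$, with $\bfE[f_\alpha(\deg(0))]$ in place of $\Delta_\G$. Let
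\[
\psi(x)=\log\frac{(1+x)^2}{1+2x},\qquad\kappa_\alpha=\max_{x>0}\frac{\psi(x)}{x^\alpha}\quad\text{for }\alpha\in(0,1).
\]

\begin{theorem}[Optimal bounds under weaker moments]\label{thm:alpha}
For $\alpha\in(0,1)$, as $m\to\infty$,
\[
\Lambda_\alpha(m)\sim\Big(\frac{\log m}{\alpha(1+\alpha)\kappa_\alpha m}\Big)^{1/\alpha}
\qquad\text{and}\qquad
\Lambda^{\mathrm{cut}}_\alpha(m)\sim\Big(\frac{\log m}{\alpha\kappa_\alpha m}\Big)^{1/\alpha}.
\]
Moreover, $\Lambda_0(m)$ and $\Lambda_0^{\mathrm{cut}}(m)$ are both of the form $\exp(-(1+o(1))m)$.
\end{theorem}

\subsection{Open questions}
We have not found a closed form for $\kappa$. For $\alpha<1$, a few vertices of very large degree contribute almost nothing to the moment, and this makes very unbalanced complete bipartite graphs extremal. At $\alpha=1$ such vertices are no longer free. Our lower bound on $\kappa$ comes from complete graphs, and we do not claim that they are optimal. We also do not treat moments of order $\alpha>1$, for which the extra vertex in Lemma~\ref{lem:hub} becomes too expensive.

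\section{Proofs}\label{sec:proofs}
We use the graphical representation \cite{Liggett99}, with recovery marks at rate $1$ on vertices and arrows at rate $\lambda$ on directed edges. From now on, a \emph{path} is an infection path. It \emph{spans} a time interval if it is defined on the whole of that interval. Harris' inequality says that events which are decreasing in the arrows and increasing in the recovery marks are positively correlated.

For a finite graph $H$, the time $\tau_H$ exceeds $js$ only if each of $j$ disjoint intervals of length $s$ is spanned by a path. Hence
\begin{equation}\label{eq:geom}
\P_\lambda(\tau_H\le s)\,\E_\lambda[\tau_H]\le s\qquad\text{for all }s>0.
\end{equation}
We write $\lt_\lambda(H)=\log\E_\lambda[\tau_H]\ge0$. This quantity is non-decreasing in $\lambda$.

\subsection{Extinction times on finite graphs}
We begin with two general upper bounds.

\begin{lemma}\label{lem:upper}
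Let $H$ have $n$ vertices and let $\lambda\le1$. Then
\begin{align}
\P_\lambda\big(\tau_H\le2\log(2n)\big)&\ge\tfrac12\exp\Big(-\sum_v\psi(\lambda\deg v)\Big),\label{eq:psi}\\
\E_\lambda[\tau_H]&\le8n^2\exp\big(0.43\,\lambda|E(H)|\big).\label{eq:043}
\end{align}
\end{lemma}
\begin{proof}
Let $y_v(u)=\P_\lambda(v\in\xi^{V(H)}_u)$, which is non-increasing in $u$. By self-duality, the probability that a path spanning $[0,2u]$ is at $v$ at time $u$ equals $y_v(u)^2$. Harris' inequality gives both
\begin{equation}\label{eq:mf}
\P_\lambda(\tau_H\le2u)\ge\prod_v\big(1-y_v(u)^2\big)
\qquad\text{and}\qquad
y_v'\le-y_v+\lambda(1-y_v)\sum_{w\sim v}y_w .
\end{equation}
Bounding $y_w$ by $1$, we get $1-y_v(u)\ge(1-e^{-u})/(1+\lambda\deg v)$. It follows that $1-y_v(u)^2\ge(1-e^{-u})e^{-\psi(\lambda\deg v)}$. The choice $u=\log(2n)$ proves \eqref{eq:psi}.

For \eqref{eq:043}, pick $u\in[1,n+1]$ with $\sum_v|y_v'(u)|\le1$, and evaluate everything at this time. Let $h(y)=-\log(1-y^2)/y$ and $k(y)=(1-y)h(y)$. We have $h(y_v)\le-\log(1-y_v)\le\log(2n)$. Multiplying the differential inequality by $h(y_v)$ and summing over $v$ yields
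\[
-\sum_v\log(1-y_v^2)\le\log(2n)+\lambda\sum_{\{v,w\}\in E(H)}\big(y_wk(y_v)+y_vk(y_w)\big).
\]
Since $-\log(1-z)\le z/\sqrt{1-z}$, we have $k(y)^2\le y^2(1-y)/(1+y)$. By the inequality $ab\le(a^2/3+3b^2)/2$, each term of the last sum is at most
\[
\max_{0\le y\le1}\Big(\frac{y^2}3+3k(y)^2\Big)\le\max_{0\le y\le1}\frac{y^2(10-8y)}{3(1+y)}<0.43 .
\]
The last step holds because the cubic $8y^3-10y^2+1.29(1+y)$ has minimum $0.006\ldots$ on $[0,1]$, attained at $y=0.762\ldots$. Now apply \eqref{eq:mf} and \eqref{eq:geom}, with $2u\le4n$.
\end{proof}

The next lemma records two known lower bounds. The first is classical. The second is a weak form of a theorem of Jo \cite{Jo}, who also identifies the prefactor; we include a short proof.

\begin{lemma}\label{lem:examples}
\begin{enumerate}[(a)]
\item The complete graph $K_n$ satisfies $\E_\lambda[\tau_{K_n}]\ge k^{-1}\prod_{j=1}^{k-1}\lambda(n-j)$ for $1\le k\le n$.
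\item For fixed $x>0$, the star $S_N$ with $N$ leaves satisfies $\liminf_{N\to\infty}\lt_x(S_N)/N\ge\psi(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The number of infected vertices is a birth--death chain. The right-hand side is the expected time it spends at $k$ when started from $1$.

(b) Fix a small $\delta>0$. Let $r_j=(1-\delta)\min\{1+(1-\delta)x,\,x(N-j)/j\}$, and let $K$ be the largest $j$ with $r_j\ge1+\delta$. Put $F_k=\prod_{\sqrt N<j\le k\wedge K}r_j^{-1}$. On a configuration with $k$ infected leaves, let $F=F_k$ if the centre is infected and $F=F_k/\delta$ otherwise. Write $\cL$ for the generator.

Suppose that $\sqrt N<k<K$. If the centre is healthy, then $\cL F/F=k(r_k-1)-kx(1-\delta)\le0$. If it is infected, then $r_{k+1}=r_k-O(1/N)$ and $x(N-k)\ge kr_k/(1-\delta)$ give
\[
\cL F/F=k(r_k-1)-x(N-k)(1-1/r_{k+1})+1/\delta-1\le-\delta^2k+O(1),
\]
which is negative for large $N$. For $k\ge K$ we have $\cL F=O(NF_K)$. Stop the process when $k\le\sqrt N$, where $F\ge1$. Dynkin's formula gives $1-F_K\le O(NF_K)\,\E_x[\tau_{S_N}]$. Finally, as $N\to\infty$ and then $\delta\to0$,
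\[
-\frac1N\log F_K\longrightarrow\int_0^{x/(1+x)}\log\min\Big\{1+x,\frac{x(1-y)}y\Big\}\,\mathrm dy=\psi(x).\qedhere
\]
\end{proof}

The \emph{blow-up} $H^{(r)}$ of $H$ has vertex set $V(H)\times\{1,\dots,r\}$, with $(u,i)\sim(v,j)$ whenever $u\sim v$. To analyse it we use the following inequality of Belitsky, Ferrari, Konno and Liggett \cite{BFKL}, in the generality given by van den Berg, H\"aggstr\"om and Kahn \cite[Section~3]{BHK}. On any finite graph, $q_t(A)=\P_\lambda(\xi_t^A=\emptyset)=\P_\lambda(\xi_t^{V(H)}\cap A=\emptyset)$ satisfies
\begin{equation}\label{eq:BFKL}
q_t(A)\,q_t(B)\le q_t(A\cup B)\,q_t(A\cap B)\qquad\text{for all }A,B\subset V(H).
\end{equation}

\begin{lemma}[Blow-up inequality]\label{lem:blow}
For every finite graph $H$, integer $r\ge1$ and $\lambda,s>0$,
\[
\P_{\lambda/r}(\tau_{H^{(r)}}\le s)\le\P_\lambda(\tau_H\le s)^r .
\]
\end{lemma}
\begin{proof}
Write configurations of $H^{(r)}$ as $(A_1,\dots,A_r)$ with $A_j\subset V(H)$. Let $\cL$ be the generator on $H^{(r)}$ at rate $\lambda/r$. Let $\cL^\otimes$ be the generator of $r$ independent processes on $H$ at rate $\lambda$. The function $\phi_t=\prod_jq_t(A_j)$ solves $\partial_t\phi_t=\cL^\otimes\phi_t$. Let $\mathcal S$ denote averaging over independent uniform permutations of the fibres $\{v\}\times\{1,\dots,r\}$. These permutations are automorphisms of $H^{(r)}$, so $\mathcal S$ commutes with $\cL$. We claim that
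\begin{equation}\label{eq:claim}
\mathcal S(\cL^\otimes-\cL)\phi_t\ge0\qquad\text{for }t>0.
\end{equation}
Given this, $\partial_t\mathcal S\phi_t\ge\cL\mathcal S\phi_t$, so $t\mapsto e^{(s-t)\cL}\mathcal S\phi_t$ is non-decreasing. The function $\mathcal S\phi_0$ is the indicator of the empty configuration. Comparing $t=0$ with $t=s$ at the full configuration proves the lemma.

To prove \eqref{eq:claim}, let $g_v(A)=1-q_t(A\cup\{v\})/q_t(A)$. By \eqref{eq:BFKL}, this is non-increasing in $A$. The recovery terms of the two generators agree, and hence
\[
(\cL^\otimes-\cL)\phi_t=-\frac\lambda r\sum_v\sum_{u\sim v}\sum_{i\ne j}\big(\1\{u\in A_j\}-\1\{u\in A_i\}\big)\,g_v(A_j)\,\phi_t .
\]
Fix $u,v,i,j$. Before applying $\mathcal S$, we may average the corresponding summand over the subgroup that only swaps $i$ and $j$ in each fibre. This leaves $I=A_i\cap A_j$, $D=A_i\triangle A_j$ and the other coordinates unchanged. It replaces $(A_j,A_i)$ by $(I\cup X,\,I\cup(D\setminus X))$, with $X$ a uniform subset of $D$.

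By \eqref{eq:BFKL}, the weight $q_t(I\cup X)\,q_t(I\cup(D\setminus X))$ satisfies the FKG lattice condition in $X$. It is also invariant under $X\mapsto D\setminus X$. So the increasing function $\1\{u\in X\}-\1\{u\in D\setminus X\}$ has mean zero under this weight. By the FKG inequality, its product with the decreasing function $g_v(I\cup X)$ has non-positive mean. This proves \eqref{eq:claim}.
\end{proof}

Let $H^{[r]}$ be the graph $H^{(r)}$ together with one extra vertex, the \emph{hub}, joined to all other vertices.

\begin{lemma}\label{lem:hub}
If $\lambda/r\le1$ and $s\ge1$ is an integer, then $\E_{\lambda/r}[\tau_{H^{[r]}}]\ge1/(4\eta)$, where
\[
\eta=\P_\lambda(\tau_H\le2s)^r+\exp\big(-s\lambda^2/(20r^2)\big).
\]
\end{lemma}
\begin{proof}
For $j\ge0$, choose a path $\gamma_j$ in $H^{(r)}$ spanning $[js,(j+2)s]$, if there is one, using only the marks and arrows of $H^{(r)}$. Suppose that $\gamma_{j-1}$ and $\gamma_j$ exist, and consider one of the $s$ unit intervals in $[js,(j+1)s]$. We can pass from $\gamma_{j-1}$ to $\gamma_j$ if the hub has no recovery mark in it, receives an arrow from $\gamma_{j-1}$ in its first half, and sends an arrow to $\gamma_j$ in its second half. Given the paths, these $s$ events are independent, and each has probability $e^{-1}(1-e^{-\lambda/(2r)})^2\ge\lambda^2/(20r^2)$.

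By Lemma~\ref{lem:blow} and a union bound, $\P_{\lambda/r}(\tau_{H^{[r]}}\le J)\le J\eta$ for all integers $J\ge1$. If $\eta\le1/4$, integration gives $\E_{\lambda/r}[\tau_{H^{[r]}}]\ge(1-\eta)^2/(2\eta)\ge1/(4\eta)$. Otherwise the claim holds because the mean is at least $1$.
\end{proof}

We now construct $\kappa$. Put $\nu(H)=|E(H)|+|V(H)|+1$. For $r\ge2$,
\begin{equation}\label{eq:nu}
\nu(H^{[r]})=r^2|E(H)|+2r|V(H)|+2\le r^2\nu(H).
\end{equation}
Define
\begin{equation}\label{eq:kappadef}
\lt^*_\lambda(H)=\lt_\lambda(H)-2\log\frac{\nu(H)}{\lambda^2}-21,
\qquad
\kappa=\sup_{H,\ 0<\lambda\le1}\frac{\lt^*_\lambda(H)}{\lambda\,\nu(H)},
\end{equation}
where $H$ ranges over all non-empty finite graphs.

\begin{prop}\label{prop:kappa}
The constant \eqref{eq:kappadef} lies in $[0.32,0.43]$ and satisfies \eqref{eq:kappa}. Moreover, for each $\eps\in(0,1/4)$ there is a constant $C$ with the following properties.
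\begin{enumerate}[(a)]
\item For all small $\lambda$ there is a connected graph $H$ with $|V(H)|\le C/\lambda$, $\lt_\lambda(H)\ge1/(C\lambda)$ and $\lt_\lambda(H)\ge(\kappa-\eps)\lambda|E(H)|$.
\item For all $\lambda\le1/2$ and all $H$ with at most $M$ vertices and at most $M$ edges,
\[
\P_\lambda(\tau_H\le CM/\lambda^3)\ge\exp\big(-(\kappa+\eps)\lambda M-C\log(M/\lambda)\big).
\]
\end{enumerate}
\end{prop}
\begin{proof}
The bound $\kappa\le0.43$ follows from \eqref{eq:043}. For the lower bound, apply Lemma~\ref{lem:examples}(a) with $\lambda=5/n$ and $k=\lfloor4n/5\rfloor$. Then $\lt_\lambda(K_n)\ge(n/5)(5\log5-4-o(1))$, while $\lambda\nu(K_n)\sim5n/2$. Hence $\kappa\ge2(5\log5-4)/25>0.32$.

(a) Let $\lambda\le1$, $r\ge2$ and $z=\nu(H)/\lambda^2$. By \eqref{eq:043}, $\lt_\lambda(H)\le2\nu(H)$. Apply Lemma~\ref{lem:hub} with $s=\lceil40r^3z\rceil$. Together with \eqref{eq:geom}, this choice gives $\eta\le2(2s/\E_\lambda[\tau_H])^r$. Therefore
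\begin{equation}\label{eq:growth}
\lt_{\lambda/r}(H^{[r]})\ge r\big(\lt_\lambda(H)-\log(250r^3z)\big).
\end{equation}
For $r=2$, the quantity $z$ grows by a factor of at most $16$, by \eqref{eq:nu}. Since $2\log(2000\cdot16)<21$, we obtain
\[
\lt^*_{\lambda/2}(H^{[2]})\ge2\,\lt^*_\lambda(H).
\]
Choose $H_0$ and $\lambda_0$ with $\lt^*_{\lambda_0}(H_0)\ge(\kappa-\eps/2)\omega$, where $\omega=\lambda_0\nu(H_0)$. Set $H_{k+1}=H_k^{[2]}$ and $\lambda_k=2^{-k}\lambda_0$. Then
\[
\lt^*_{\lambda_k}(H_k)\ge2^k(\kappa-\eps/2)\omega,\qquad\lambda_k\nu(H_k)\le2^k\omega,\qquad|V(H_k)|=O(2^k).
\]
Given a small $\lambda$, take $k=\lfloor\log_2\lambda^{-1/2}\rfloor$, $r=\lceil\lambda_k/\lambda\rceil$ and $H=H_k^{[r]}$. As $\lambda\to0$, we have $r2^k\sim\lambda_0/\lambda$ and $\log r=o(2^k)$. By \eqref{eq:growth} and monotonicity in the infection rate,
\[
\lt_\lambda(H)\ge r\big(\lt^*_{\lambda_k}(H_k)-3\log r\big)\ge(\kappa-\eps/2-o(1))\,r2^k\omega .
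\]
Also $\lambda|E(H)|\le\lambda r^2\nu(H_k)\le(1+o(1))r2^k\omega$ and $|V(H)|=O(r2^k)$. This proves (a).

(b) Fix $r=\lceil2/\eps\rceil$. By \eqref{eq:nu}, $\nu(H^{[r]})\le(r^2+4r)M$. The definition of $\kappa$ therefore gives
\[
\lt_{\lambda/r}(H^{[r]})\le Y:=r(\kappa+\eps)\lambda M+C'\log(M/\lambda)
\]
with $C'=C'(\eps)$. Apply Lemma~\ref{lem:hub} with $s=\lceil20r^2(Y+3)/\lambda^2\rceil=O(M/\lambda^3)$. We find $\P_\lambda(\tau_H\le2s)^r\ge e^{-Y}/4-e^{-Y-3}\ge e^{-Y-3}$, which proves (b).

It remains to check \eqref{eq:kappa}. By \eqref{eq:geom} and (b) with $M=|E(H)|+1$, the upper limit there is at most $\kappa$. The graphs in (a) have $|E(H)|\ge\lambda^{-3/2}$ for small $\lambda$, by \eqref{eq:043}. So the lower limit is at least $\kappa$.
\end{proof}

\subsection{Extinction below the bound}
We treat all three theorems together. Fix $\alpha\in[0,1]$, and complete the definition of $\kappa_\alpha$ by setting $\kappa_1=\kappa/2$ and $\kappa_0=1$. We distinguish two cases:
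\[
\begin{array}{lll}
\text{distance case:}&m_\G=\bfE[f_\alpha(\deg(0))]/\mu_\G,&\theta=1/(1+\alpha);\\[3pt]
\text{cut-point case:}&m_\G=\bfE[f_\alpha(\deg(0))]/p_\G,&\theta=1.
\end{array}
\]
The \emph{weight} of a finite set $U\subset\Z$ is $w(U)=\sum_{v\in U}f_\alpha(\deg v)$, with degrees taken in $\G$. All degrees are at least $2$, so $|U|\le2w(U)$. We write $\tau_U$ for the extinction time on the subgraph induced by $U$, and $A_U$ for its adjacency matrix.

\begin{lemma}\label{lem:weight}
Let $U$ be finite and non-empty, and put $w=w(U)$.
\begin{enumerate}[(a)]
\item The operator norm of $A_U$ satisfies $\|A_U\|\le2w^{1/(1+\alpha)}$.
\item For each $\delta>0$ there are constants $C,C'\ge1$, depending only on $\alpha$ and $\delta$, such that for $\lambda\le1/2$ and $s=Cw/\lambda^3$,
\[
\frac{s}{\P_\lambda(\tau_U\le s)}\le\exp\big((\kappa_\alpha+\delta)\lambda^\alpha w+C'\log(1/\lambda)\big).
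\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $\alpha=0$, use $\|A_U\|\le|U|$. Otherwise let $d=w^{1/(1+\alpha)}$. At most $w/d^\alpha=d$ vertices of $U$ have degree above $d$, and at most $d^2/2$ edges join two of them. The degrees of the other vertices sum to at most $d^{1-\alpha}w=d^2$. So $U$ induces at most $3d^2/2$ edges, and $\|A_U\|^2\le\operatorname{tr}A_U^2\le3d^2$.

(b) For $\alpha=1$, use Proposition~\ref{prop:kappa}(b) with $M=w/2$. For $\alpha<1$, use \eqref{eq:psi}, the monotonicity of $\psi$, and the bound $\psi(\lambda d)\le\kappa_\alpha\lambda^\alpha f_\alpha(d)$. When $\alpha=0$, this bound follows from $\psi(\lambda d)\le\log(1+\lambda d)\le\log d$. In all cases the remaining terms of order $\log w$ are absorbed by the inequality $\log w\le a\lambda^\alpha w+\log(1/(a\lambda^\alpha))$, with $a>0$ small.
\end{proof}

\begin{prop}\label{prop:extinction}
For each $\eps\in(0,1)$ there is $\lambda_0>0$ such that, for $\lambda\le\lambda_0$, the contact process dies out almost surely on every network with
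\[
m_\G\le m:=\frac{(1-\eps)\,\theta\log(1/\lambda)}{\kappa_\alpha\lambda^\alpha}.
\]
\end{prop}
\begin{proof}
Throughout, $o(1)$ refers to $\lambda\to0$ and is uniform over networks.

\emph{Step 1: layers.} In the distance case, let $W=[-a,a]$ contain the endpoints of all edges above $0$. For $i\ge1$, let $V_i=\{v>a\colon\dist(v,W)=i\}$. In the cut-point case, split $\Z$ into intervals at the cut points. Let $W$ be the interval containing $0$, and let $V_1,V_2,\dots$ be the intervals to its right.

In both cases, $W$ separates the vertices to its left from those to its right. The \emph{layers} $V_i$ are finite and non-empty. With $V_0=W$, edges only join equal or consecutive layers. In the cut-point case, consecutive layers are joined by exactly one edge. By the ergodic theorem, almost surely,
\begin{equation}\label{eq:lln}
\frac1n\sum_{i=1}^nw(V_i)\longrightarrow m_\G\in(0,m].
\end{equation}

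Fix such a realisation, and keep $W$ permanently infected. The processes on the two sides of $W$ are then independent Markov chains. We will show that the empty state is positive recurrent for the right one; the same proof applies to the left one. The pair is then empty at arbitrarily large times. At each such time, the original process started from $0$ is contained in $W$, and it dies within one unit of time with probability bounded away from zero. It therefore dies out almost surely.

\emph{Step 2: barriers.} Let $L=\lceil\log(1/\lambda)\rceil$. Group the layers $V_1,V_2,\dots$ into consecutive \emph{chunks} of $L^2$ layers. Call a chunk \emph{light} if its weight is at most $L^3m$, and let $Q_1,Q_2,\dots$ be the light chunks in order. The \emph{barrier} $B_k$ is $Q_k$ without its first $L$ and last $L$ layers. Let $U_k$ be the union of the layers strictly between $B_k$ and $B_{k+1}$. For $k\ge0$, let $D_k$ be the union of all layers before $B_{k+1}$, including $W$.

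By \eqref{eq:lln}, the light chunks have lower density at least $1-1/L$. Also, for each $\beta>0$ and all large $n$, some chunk with index between $n$ and $(1+\beta)n$ is light. Using \eqref{eq:lln} again, we get
\begin{equation}\label{eq:cells}
\limsup_{k\to\infty}\frac1k\sum_{j=1}^kw(U_j)\le\frac{mL^2}{1-1/L}
\qquad\text{and}\qquad
\lim_{k\to\infty}\frac{w(U_k)}k=0 .
\end{equation}

Let $Q$ be a light chunk. Its weight is $O(L^4\lambda^{-\alpha})$. For small $\lambda$ we thus have $|Q|\le\lambda^{-2}$ and, by Lemma~\ref{lem:weight}(a),
\[
\lambda\|A_Q\|\le b:=2\lambda(L^3m)^{1/(1+\alpha)}=\lambda^{1/(1+\alpha)+o(1)}\le1/2 .
\]
We use two first-moment bounds. A given walk with $j$ edges is followed, on average, by $t\lambda^j$ paths whose first jump lies in $[0,t]$. The expected number of paths in $Q$ spanning $[0,t]$ is $e^{-t}\langle\1,e^{\lambda tA_Q}\1\rangle\le|Q|e^{-t/2}$.

A \emph{crossing} of a barrier is a path that jumps into it from the preceding layer, stays in it, and then jumps to the following layer. We claim that the probability of a crossing within $[0,t]$ is at most $\rho t$, where
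\begin{equation}\label{eq:rho}
\rho=\exp\big(-(\theta+o(1))L^3\big).
\end{equation}
A crossing has more than $L^2-2L$ jumps. In the distance case we may therefore take $\rho=\lambda^{-2}b^{L^2-2L}$. In the cut-point case, split the walk at its first traversal of each of the $L^2-2L+1$ edges between consecutive layers. All entries of $\sum_{j\ge0}(\lambda A_Q)^j$ are at most $2$, so we may take $\rho=(2\lambda)^{L^2-2L}$.

Call $Q$ \emph{calm} during a time interval if, within this interval, no path in $Q$ makes $L$ jumps or lasts for time $L^2+1$. For an integer $i$, consider the event that some path in $Q$ spans $[i,i+L^2]$, or makes $L$ jumps of which the first lies in $[i,i+1]$. Its probability is at most $\lambda^{-2}(e^{-L^2/2}+b^L)\le\lambda^5$. By Harris' inequality,
\begin{equation}\label{eq:calm}
\P_\lambda(Q\text{ is calm during }[0,s])\ge(1-\lambda^5)^{s+1}\ge e^{-4\lambda^5s}\qquad\text{for }s\ge1.
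\end{equation}

\emph{Step 3: a dominating walk.} Fix $\delta=\eps\kappa_\alpha/4$, and let $s_k=Cw(U_k)/\lambda^3$ be the time from Lemma~\ref{lem:weight}(b). For small $\lambda$, we have $s_k\ge2(L^2+1)$.

Suppose that, at some stopping time, the infected set is contained in $D_k$ with $k\ge1$. Divide the future into slabs of length $s_k$. Call a slab \emph{clearing} if $Q_k$ and $Q_{k+1}$ are calm during it and no path in $U_k$ spans it. A \emph{retreat} occurs at the end of the first clearing slab. An \emph{advance} occurs when a crossing of $B_{k+1}$, begun after the stopping time, is first completed. The walk moves to $k-1$ or to $k+1$ according to which comes first.

If the advance comes first, the infected set at that time is contained in $D_{k+1}$. If the retreat comes first, it is contained in $D_{k-1}$, for the following reason. Suppose that a path spans the clearing slab and visits $B_k$ or $B_{k+1}$. The slab extends for a time at least $L^2+1$ before or after this visit. During that time, the path either stays in the chunk or makes at least $L$ jumps inside it. Calmness excludes both. Calmness also prevents a path that starts from $W$ during the slab from reaching $B_k$. No path in $U_k$ spans the slab, and nothing beyond $B_{k+1}$ is infected at its start. So only vertices of $D_{k-1}$ can be infected at its end.

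We can thus iterate until the walk reaches $0$. Each move depends only on the graphical representation after the preceding move, so the walk is a birth--death chain.

Let $q_k$ be the probability that a slab is clearing. Harris' inequality, \eqref{eq:calm} and Lemma~\ref{lem:weight}(b) give, for small $\lambda$,
\begin{equation}\label{eq:duration}
s_k/q_k\le\exp\big((\kappa_\alpha+2\delta)\lambda^\alpha w(U_k)+C'L\big).
\end{equation}
The mean duration of a move from $k$ is at most $s_k/q_k$. We claim that the odds of this move satisfy
\begin{equation}\label{eq:odds}
o_k:=\frac{\P_\lambda(\text{advance first})}{\P_\lambda(\text{retreat first})}\le24\,yh,
\qquad\text{where }y=\frac{\rho s_k}{q_k}\text{ and }h=\log\frac1\rho\ge1.
\end{equation}
If $yh\le1/8$, take $j=\lceil h/q_k\rceil$. The advance comes first with probability at most $\rho js_k+(1-q_k)^j\le2yh+\rho\le3yh$, and so $o_k\le5yh$.

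If $yh>1/8$, take $j=\max\{1,\lfloor1/(2\rho s_k)\rfloor\}\ge1/(4\rho s_k)$. Then the retreat comes first with probability at least $(1-e^{-jq_k})/2$. For $j\ge2$, this is Harris' inequality for the events that no advance occurs in the first $j$ slabs and that one of them is clearing. For $j=1$, it holds because a clearing first slab contains no crossing. Since $jq_k\ge1/(4y)$ and $1-e^{-z}\ge z/(1+z)$, we get $o_k\le2+8y\le24yh$. This proves \eqref{eq:odds}.

\emph{Step 4: positive recurrence.} Combining \eqref{eq:cells}, \eqref{eq:rho}, \eqref{eq:duration} and \eqref{eq:odds} gives
\[
\limsup_{k\to\infty}\frac1k\sum_{j=1}^k\log o_j\le\big(-1+(1+\eps/2)(1-\eps)+o(1)\big)\,\theta L^3,
\]
which is negative for small $\lambda$. Start the walk at $1$. Its expected number of visits to $k$ before it reaches $0$ is at most $o_1\cdots o_{k-1}(1+o_k)$, and this decays exponentially in $k$. By \eqref{eq:cells} and \eqref{eq:duration}, the mean duration of a move from $k$ grows subexponentially.

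Hence, from any subset of $D_1$, the process reaches a subset of $D_0$ in finite expected time. A single jump from a subset of $D_0$ leads to a subset of $D_1$. The finite family of subsets of $D_0$ therefore has finite mean return time. From each of its members, the state with no infection outside $W$ can be reached by recoveries alone. That state is thus positive recurrent.
\end{proof}

\subsection{Networks that attain the bound}
We keep the notation $\alpha$, $\theta$ and $m_\G$.

\begin{prop}\label{prop:survival}
For each $\eps\in(0,1/4)$ and all small $\lambda$, there is a periodic network $\G$ with $\lc(\G)\le\lambda$ and
\[
m_\G\le\frac{(1+3\eps)\,\theta\log(1/\lambda)}{\kappa_\alpha\lambda^\alpha}.
\]
\end{prop}
\begin{proof}
\emph{Step 1: the clusters.} For all small $\lambda$, there is a finite graph $H$ such that $t=\lt_\lambda(H)$ satisfies
\begin{equation}\label{eq:trap}
t\ge\lambda^{-1/2},\qquad
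\kappa_\alpha\lambda^\alpha\Big(\sum_{v\in V(H)}f_\alpha(\deg_Hv+3)+f_\alpha\big(|V(H)|+\lambda^{-1}+2\big)\Big)\le(1+\eps)\,t .
\end{equation}
For $\alpha=1$, take the graph from Proposition~\ref{prop:kappa}(a), with a smaller $\eps$. The left-hand side of the second inequality is then $\kappa\lambda|E(H)|+O(1)$. For $\alpha=0$, take $K_N$ with $N$ large, since $t\ge(1-o(1))N\log N$ as $N\to\infty$ by Lemma~\ref{lem:examples}(a).

For $\alpha\in(0,1)$, let $x$ maximise $\psi(x)/x^\alpha$. Put $r=\lceil x/\lambda\rceil$ and $H=S_N^{[r]}$. Apply Lemma~\ref{lem:hub} to $S_N$ at rate $x$, with $s=N^2$. With Lemma~\ref{lem:examples}(b) and \eqref{eq:geom}, this gives $t\ge rN(\psi(x)-o(1))$ as $N\to\infty$. The bracket in \eqref{eq:trap} equals $rN(r+4)^\alpha+O(N^\alpha)$. Since $\kappa_\alpha\lambda^\alpha(r+4)^\alpha\to\psi(x)$ as $\lambda\to0$, it suffices to take $\lambda$ small and then $N$ large.

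\emph{Step 2: the network.} Let $n=\lfloor\lambda^{-\alpha/(1+\alpha)}\rfloor$ in the distance case and $n=1$ in the cut-point case. In both cases $\lambda n=\lambda^{\theta+o(1)}$. Put
\[
\ell=\Big\lfloor\frac{(1-\eps)\,t}{\theta\log(1/\lambda)}\Big\rfloor,
\]
which tends to infinity as $\lambda\to0$.

Take layers indexed by $\Z$, each with $n$ \emph{backbone} vertices, and join all pairs of backbone vertices in consecutive layers. For each $i\in\Z$, add to layer $i\ell$ a copy $H_i$ of $H$ and a vertex $a_i$. Join $a_i$ to all vertices of $H_i$ and to the backbone vertices of that layer. List the vertices layer by layer in a periodic way, identify the list with $\Z$, and add the nearest-neighbour edges. A uniform random shift turns this graph into a network $\G$.

Let $P$ be the number of vertices in a period. All edges join equal or consecutive layers, so $\mu_\G\ge\ell/P$. If $n=1$, then also $p_\G\ge(\ell-1)/P$. The backbone vertices of one layer have total weight at most $nf_\alpha(2n+3)=O(\lambda^{-\alpha})$. By \eqref{eq:trap},
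\[
\kappa_\alpha\lambda^\alpha m_\G\le\frac{(1+\eps)t+O(\ell)}{\ell-1}=\Big(\frac{1+\eps}{1-\eps}+o(1)\Big)\theta\log(1/\lambda).
\]
This gives the asserted bound on $m_\G$.

\emph{Step 3: survival.} Let $S=e^{(1-\eps/2)t}$. Choose a path $\gamma_{i,j}$ in $H_i$ spanning $[jS,(j+2)S]$, if there is one, using only the marks and arrows of $H_i$ in this interval. By \eqref{eq:geom}, it exists with probability at least $1-2e^{-\eps t/2}$.

Suppose that $\gamma_{i,j}$ and $\gamma_{i\pm1,j+1}$ exist. We try to connect them in $\ell+4$ steps of unit duration. The first step goes from $\gamma_{i,j}$ to $a_i$, and the second to the backbone. The next $\ell$ steps move along the backbone, one layer at a time. The last two go to $a_{i\pm1}$ and then to $\gamma_{i\pm1,j+1}$. A step succeeds if there is an arrow to one of its possible targets and no recovery mark interferes at either end of the first such arrow. With $k\in\{1,n\}$ targets, this has probability at least $e^{-2}(1-e^{-\lambda k})\ge\lambda k/12$. The marks and arrows involved are independent of the two paths. So an attempt succeeds with probability at least
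\[
(\lambda/12)^4(\lambda n/12)^\ell\ge\exp\big(-(1-\eps+o(1))t\big).
\]
The interval $[(j+1)S,(j+2)S]$ allows $\lfloor S/(\ell+4)\rfloor$ independent attempts. One of them therefore succeeds with probability tending to $1$ as $\lambda\to0$.

For $i+j$ even, declare the bond from $(i,j)$ to $(i\pm1,j+1)$ open if both paths exist and one of these attempts succeeds. This defines an oriented percolation whose range of dependence is bounded uniformly in $\lambda$ and whose density tends to $1$. By the theorem of Liggett, Schonmann and Stacey \cite{LSS}, it dominates an independent oriented percolation whose density also tends to $1$. For small $\lambda$, there is thus an infinite open path from $(0,0)$ with positive probability. It yields an infinite infection path from the finite set $V(H_0)$, and so $\lc(\G)\le\lambda$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main}, \ref{thm:cut} and~\ref{thm:alpha}}
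The statements about $\kappa$ are contained in Proposition~\ref{prop:kappa}. Fix $\alpha\in[0,1]$ and one of the two cases, and let $\lambda(m)$ be the infimum of $\lc(\G)$ over networks with $m_\G\le m$. The function
\[
M(\lambda)=\frac{\theta\log(1/\lambda)}{\kappa_\alpha\lambda^\alpha}
\]
is a decreasing bijection from $(0,1)$ to $(0,\infty)$. By Propositions~\ref{prop:extinction} and~\ref{prop:survival}, for every $\eps\in(0,1/4)$ and all large $m$,
\[
M^{-1}\Big(\frac m{1-\eps}\Big)\le\lambda(m)\le M^{-1}\Big(\frac m{1+3\eps}\Big).
\]
For $\alpha=0$ we have $M^{-1}(m)=e^{-m}$. For $\alpha>0$ we have
\[
M^{-1}(m)\sim\Big(\frac{\theta\log m}{\alpha\kappa_\alpha m}\Big)^{1/\alpha}.
\]
Inserting the two values of $\theta$, and $\kappa_1=\kappa/2$, gives all the asymptotic statements.

Finally, $\Lambda$ is non-increasing and positive for large $m$. It is therefore bounded away from zero on every bounded interval. Hence $\inf_{m\ge2}m\Lambda(m)/\log m>0$, which is \eqref{eq:universal}. \qed

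\end{document}
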